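\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bi}{\bfseries\itshape}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{,\dots,}
\newcommand{\cn}{\colon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Almost Submodular Functions]{The Order of the Stability Constant
for Almost Submodular Functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a set with $n$ elements.  Call $f\cn 2^\Omega\to\R$
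{\bi almost submodular\/} iff
$$
f(A\cup B)+f(A\cap B)\le 1+f(A)+f(B)
$$
for all $A,B\subseteq\Omega$, and let $\kappa(n)$ be the smallest number
such that every almost submodular function is uniformly within
$\kappa(n)$ of a submodular function.  Chierichetti, Dasgupta, and Kumar
showed that $\kappa(n)$ has order at least $\sqrt n$ and at most $n^2$.
This gap is closed by proving that $10^{-6}n^2\le\kappa(n)\le n^2/16$
for all $n\ge2$.  To each linear inequality satisfied by the submodular
functions is attached the least cost $E$ of deriving it from the
defining inequalities, and $\kappa(n)$ is the supremum of $E$ over the
inequalities of norm one.  The lower bound comes from an explicit
inequality for which $E$ is computed exactly.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

Let $\Omega$ be a finite set and let $f\cn 2^\Omega\to\R$.  In the
terminology of Chierichetti, Dasgupta, and Kumar~\cite{CDK}, $f$ is
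$\e$-approximately submodular, where $\e>0$, iff
\begin{equation}\label{approx}
f(A\cup B)+f(A\cap B)\le \e+f(A)+f(B)\quad\text{for all}\quad
A,B\subseteq\Omega.
\end{equation}
The case $\e=0$ is ordinary submodularity.  They prove that if $\Omega$
has $n$ elements, then such an $f$ is uniformly within $\kappa(n)\e$ of
a submodular function, and that the best constant satisfies
$$
c\sqrt n\le \kappa(n)\le Cn^2
$$
for absolute constants $c,C>0$.  We know of no later improvement of
either bound.  Here we settle the question of the order of growth of
$\kappa(n)$ by showing that it is $n^2$.

The two nearest stability theorems behave quite differently.  If the
reverse of~\eqref{approx} also holds up to an error $\e$, then by a
theorem of Kalton and Roberts~\cite{KR} the function $f$ is within
$K\e$ of a modular function, with $K$ independent of $n$
(see~\cite{FFT} for more on this constant).  For approximately convex
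functions on convex subsets of $\R^n$, the constant in the theorem of
Hyers and Ulam~\cite{HU} grows like $\log n$.  Its exact value was found
by Dilworth, Howard, and Roberts~\cite{DHR1}.

As~\eqref{approx} is homogeneous we take $\e=1$ and use the following
language.

\begin{defn}\label{def:almost}
The {\bi defect\/} of $f\cn 2^\Omega\to\R$ on the pair $(A,B)$ is
$$
Df(A,B):=f(A\cup B)+f(A\cap B)-f(A)-f(B).
$$
The function $f$ is {\bi submodular\/} iff $Df\le0$ on all pairs, and
{\bi almost submodular\/} iff $Df\le1$ on all pairs.  We set
$$
\kappa(n):=\sup_f\,\min_g\,\|f-g\|_\infty ,
$$
where $\Omega$ has $n$ elements, $f$ runs over the almost submodular
functions and $g$ over the submodular ones.\qed
\end{defn}

Our description of $\kappa(n)$ by an extremal function parallels
the general theory of almost convex functions
of Dilworth, Howard, and Roberts~\cite{DHR2}.  There the extremal
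function on a simplex is built as an infimum over weighted trees.  Each
node of a tree is one use of the defining inequality and is charged its
mass, and the supremum of the resulting function is the sharp stability
constant.  The inequality~\eqref{approx} has two terms on each side, so
we replace points by signed measures on $2^\Omega$, and trees by
weighted families of pairs.  This gives an extremal function $E$
(Definition~\ref{def:E} and Theorem~\ref{extremal}) whose supremum over
the measures of norm one is $\kappa(n)$ (Theorem~\ref{best}).
Certificates of this general kind were used by Seshadhri and
Vondr\'ak~\cite{SV} and by Bhaskar and Kumar~\cite{BK} to show that a
partially defined function has no submodular extension.  For us the
point is their cost.

We compute $E$ exactly on a class of measures (Theorem~\ref{central})
and find in this class a measure of very small norm.  The result,
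Theorem~\ref{main}, is that
\begin{equation}\label{result}
10^{-6}n^2\le \kappa(n)\le \frac14\left\lfloor\frac{n^2}4\right\rfloor
\qquad\text{for all}\quad n\ge2.
\end{equation}
The upper bound is that of~\cite{CDK}, and the lower bound is new.

The difficulty is that one use of~\eqref{approx} with
$|A\setminus B|=p$ and $|B\setminus A|=q$ does the work of $pq$
elementary uses at the price of one.  So we need a derivation by about
$n^2$ elementary steps which cannot be regrouped into larger ones.  A
simple example gets as far as a linear bound
(Proposition~\ref{linear}).  To go beyond it we divide $\Omega$ into
blocks of four points, and let each block move around a cycle of eight
subsets.  The linear relation around this cycle allows all the steps to
be placed across a slab of thickness one, while their end terms still
cancel to second order.  A cubic polynomial then shows that no
derivation can leave the slab.

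The only outside facts used in the proofs are the separation theorem,
Farkas' lemma, and linear programming duality.  We have not tried to
optimize the number $10^{-6}$, and we do not know whether
$\kappa(n)/n^2$ has a limit.

\subsection{Squares and basic properties of the defect.}

Write $S+a$ for $S\cup\{a\}$.  A {\bi square\/} is a pair of the form
$$
[S;a,b]:=(S+a,\,S+b),\qquad a,b\notin S,\quad a\ne b.
$$

\begin{lemma}\label{grid}
Let $A\setminus B=\{a_1\cd a_p\}$ and $B\setminus A=\{b_1\cd b_q\}$, and
set $S_{ij}=(A\cap B)\cup\{a_1\cd a_{i-1}\}\cup\{b_1\cd b_{j-1}\}$.  Then
for every $f$
$$
Df(A,B)=\sum_{i=1}^p\sum_{j=1}^q Df[S_{ij};a_i,b_j].
$$
\end{lemma}

\begin{proof}
The $(i,j)$ term is
$f(S_{i+1,j+1})-f(S_{i+1,j})-f(S_{i,j+1})+f(S_{ij})$, and the sum
telescopes in both indices.
\end{proof}

We call these $pq\le n^2/4$ squares a {\bi grid\/} of the pair $(A,B)$.
In particular a function is submodular as soon as its defect is at most
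zero on every square.  This gives the upper bound of~\cite{CDK}, whose
short proof we include.

\begin{prop}\label{upper}
If $Df\le1$ on every square, then there is a submodular $g$ with
$\|f-g\|_\infty\le\frac14\lfloor n^2/4\rfloor$.
\end{prop}

\begin{proof}
The function $\frac12|S|(n-|S|)$ has defect $-1$ on every square, and
its values lie between $0$ and $\frac12\lfloor n^2/4\rfloor$.  So
$$
g(S)=f(S)+\tfrac12|S|(n-|S|)-\tfrac14\lfloor n^2/4\rfloor
$$
will do.
\end{proof}

\begin{prop}\label{monotone}
The sequence $\kappa(n)$ is nondecreasing.
\end{prop}

\begin{proof}
Let $\Omega\subseteq\Omega'$.  If $f$ is almost submodular on
$2^\Omega$, then $S\mapsto f(S\cap\Omega)$ is almost submodular on
$2^{\Omega'}$.  A submodular approximation to the latter restricts to an
equally good submodular approximation to $f$.
\end{proof}

\subsection{Derivations and the extremal function.}

For a signed measure $\beta$ on $2^\Omega$ let
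$\la\beta,f\ra=\sum_S\beta(S)f(S)$ and $\|\beta\|=\sum_S|\beta(S)|$.
With $\delta_S$ the unit mass at $S$, put
$$
\partial(A,B):=\delta_{A\cup B}+\delta_{A\cap B}-\delta_A-\delta_B,
$$
so that $\la\partial(A,B),f\ra=Df(A,B)$.

\begin{defn}\label{def:E}
A {\bi derivation\/} of $\beta$ is a family of weights $w(A,B)\ge0$ with
$$
\beta=\sum_{A,B}w(A,B)\,\partial(A,B).
$$
Its {\bi cost\/} is $\sum_{A,B}w(A,B)$.  The measure $\beta$ is
{\bi derivable\/} iff it has a derivation, and in that case $E(\beta)$
is the infimum of the costs of its derivations.\qed
\end{defn}

By Farkas' lemma, $\beta$ is derivable if and only if
$\la\beta,g\ra\le0$ for all submodular $g$.  Thus the derivable measures
are the linear inequalities valid for submodular functions.  The next
result says that $E(\beta)$ is the largest amount by which an almost
submodular function can violate the inequality $\beta$.

\begin{thm}\label{extremal}
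If $\beta$ is derivable, then
$$
E(\beta)=\max\{\la\beta,f\ra : \text{$f$ is almost submodular}\}.
$$
\end{thm}

\begin{proof}
The number $E(\beta)$ is the value of the linear program of minimizing
$\sum w(A,B)$ subject to $w\ge0$ and $\sum w(A,B)\partial(A,B)=\beta$.
This program is feasible and bounded below.  Its dual is to maximize
$\la\beta,f\ra$ subject to $Df(A,B)\le1$ for all $A,B$.
\end{proof}

\subsection{The best constant in the stability theorem and a linear
lower bound.}

\begin{thm}\label{best}
For $n\ge2$,
$$
\kappa(n)=\sup\left\{\frac{E(\beta)}{\|\beta\|} :
\text{$\beta\ne0$ is derivable}\right\}.
$$
\end{thm}

\begin{proof}
Let $\beta$ be derivable, $f$ almost submodular, and $g$ submodular with
$\|f-g\|_\infty\le\kappa(n)$.  Then
$$
\la\beta,f\ra\le\la\beta,f-g\ra\le\kappa(n)\|\beta\|,
$$
and Theorem~\ref{extremal} gives $E(\beta)\le\kappa(n)\|\beta\|$.

Conversely let $f$ be almost submodular and at distance $d>0$ from the
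convex cone of submodular functions.  Separating this cone from the open
ball of radius $d$ about $f$ gives $\beta\ne0$ with $\la\beta,g\ra\le0$
on the cone and $\la\beta,f\ra\ge d\|\beta\|$.  Then $\beta$ is
derivable and $E(\beta)\ge d\|\beta\|$.
\end{proof}

The following example already improves on the bound of order $\sqrt n$.
We will need it only for small $n$.

\begin{prop}\label{linear}
For all $n\ge2$ we have $\kappa(n)\ge\frac14\lfloor n/2\rfloor$.
\end{prop}

\begin{proof}
By Proposition~\ref{monotone} we may take $n=2k$.  Divide $\Omega$ into
$k$ couples $\{a_i,b_i\}$, let $c(S)$ be the number of couples contained
in $S$, and let $f(S)=2c(S)-\binom{|S|}2$.  The defect of $f$ on
$[S;a,b]$ is $1$ if $\{a,b\}$ is a couple and $-1$ if not.  If a
$p\times q$ grid has $r$ squares of the first kind, then $p,q\ge r$, and
its defects add up to $2r-pq\le2r-r^2\le1$.  So $f$ is almost
submodular.

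Let $\gamma_j$ be the law of a random set chosen independently in the
different couples, as follows.  For $i\le j$ it contains both or neither
of $a_i,b_i$, and for $i>j$ it contains exactly one of them, the two
choices being equally likely in each case.  Then $\gamma_j-\gamma_{j-1}$
is one half of an average of measures $\partial[S;a_j,b_j]$.  Hence
$\beta=\gamma_k-\gamma_0$ is derivable, $\la\beta,f\ra=k/2$, and
$\|\beta\|\le2$.  Theorems~\ref{extremal} and~\ref{best} give
$\kappa(2k)\ge k/4$.
\end{proof}

\section{General results when $\Omega$ is made of blocks.}
\label{sec:blocks}

From now on $\Omega$ is the disjoint union of two sets $P$ and $Q$.
Each of these is a disjoint union of $N$ {\bi blocks\/}, and each block
is a copy of $\Z/4$.  Thus $n=8N$.  The {\bi trace\/} of
$S\subseteq\Omega$ on a block is its intersection with the block, viewed
as a subset of $\Z/4$.

\subsection{Moves, levels, and central squares.}

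The eight sets
$$
V_{2i}=\{i\},\qquad V_{2i+1}=\{i,i+1\}\qquad(i=0,1,2,3)
$$
will be called {\bi regular\/}.  Their indices are read modulo $8$.  For
each $s$ one of $V_s$ and $V_{s+1}$ is obtained from the other by adding
a point, so the regular sets form a cycle with eight edges.

\begin{defn}\label{def:move}
The {\bi count vector\/} $x(S)\in\Z^8$ of $S$ in $P$ has as its
coordinate $x_j$, $0\le j\le7$, the number of blocks of $P$ on which the
trace of $S$ is $V_j$.  The count vector $y(S)$ in $Q$ is defined in the
same way.  For $a\notin S$, the passage from $S$ to $S+a$ is a
{\bi move of type $s$\/} iff it changes the trace on the block of $a$
from the smaller of $V_s,V_{s+1}$ to the larger.\qed
\end{defn}

Let $e_0\cd e_7$ be the standard basis of $\R^8$, again with indices
modulo $8$.  A move of type $s$ adds the vector
$$
m_s:=(-1)^s(e_{s+1}-e_s)
$$
to the count vector on its own side and does not change the other count
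vector.  These vectors satisfy $\sum_s(-1)^sm_s=0$, and the next lemma
says that this is the only constraint on them.

\begin{lemma}\label{extend}
Let $c_0\cd c_7$ be elements of a real vector space $W$ with
$\sum_s(-1)^sc_s=0$.  Then the linear map $\ell\cn\R^8\to W$ given by
$\ell(e_j)=\sum_{0\le s<j}(-1)^sc_s$, $0\le j\le7$, satisfies
$\ell(m_s)=c_s$ for all $s$.
\end{lemma}

\begin{proof}
For $s\le6$ this is immediate.  For $s=7$ we have
$\ell(m_7)=\ell(e_7)-\ell(e_0)=\sum_{s<7}(-1)^sc_s=c_7$.
\end{proof}

Let $s\mapsto s^*$ be the involution which exchanges $2$ with $3$ and
$6$ with $7$, and fixes the other four types.  Note that
$(s+4)^*=s^*+4$.  Define
$$
\tau(x):=x_2+x_6-x_0-x_4,\qquad \sigma_s:=(-1)^{s^*}.
$$
From Table~\ref{table} one reads off that
\begin{equation}\label{tau}
\tau(m_s)=\sigma_s\qquad\text{for all } s.
\end{equation}
So the signs with which the moves change $\tau$ are the signs of the
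linear relation among the vectors $m_{s^*}$.  This is the reason for the
choice of the involution.

\begin{table}[ht]
$$
\begin{array}{c|cccc|ccc}
s&\text{change of trace}&m_s&s^*&\sigma_s&\chi_s&v_s&d_s\\ \hline
0&\{0\}\to\{0,1\}&e_1-e_0&0&+&+&e_1-e_0&2\\
1&\{1\}\to\{0,1\}&e_1-e_2&1&-&+&e_2-e_1&2\\
2&\{1\}\to\{1,2\}&e_3-e_2&3&-&-&e_2-e_3&2\\
3&\{2\}\to\{1,2\}&e_3-e_4&2&+&-&e_3-e_4&2\\
4&\{2\}\to\{2,3\}&e_5-e_4&4&+&+&e_5-e_4&2\\
5&\{3\}\to\{2,3\}&e_5-e_6&5&-&+&e_6-e_5&1\\
6&\{3\}\to\{3,0\}&e_7-e_6&7&-&-&e_6-e_7&0\\
7&\{0\}\to\{3,0\}&e_7-e_0&6&+&-&e_7-e_0&1
\end{array}
$$
\caption{The eight moves.  The last three columns are defined and used
in Section~\ref{sec:explicit}.}
\label{table}
\end{table}

\begin{defn}\label{def:central}
The {\bi level\/} of a move of type $s$ which starts at the count vector
$x$ is the integer
$$
\lambda_s(x):=\min\{\tau(x),\tau(x+m_s)\}.
$$
A square $[S;a,b]$ is {\bi matched\/} iff, after possibly exchanging $a$
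and $b$, we have $a\in P$ and $b\in Q$, adding $a$ to $S$ is a move of
some type $s$, and adding $b$ to $S$ is a move of type $s^*$.  The
levels of such a square are $\lambda_s(x(S))$ and
$\lambda_{s^*}(y(S))$.  It is {\bi central\/} iff both of its levels are
zero.\qed
\end{defn}

\subsection{Derivations by central squares have least cost.}

\begin{thm}\label{central}
There is an almost submodular function $f\cn2^\Omega\to\R$ whose defect
is $1$ on every central square.  Therefore if $\beta$ has a derivation
which gives weight only to central squares, then $E(\beta)$ is the cost
of this derivation.
\end{thm}

\begin{proof}
The function is assembled from two others.

\begin{lemma}\label{penalty}
There is a function $h\cn2^\Omega\to\R$ whose defect is $0$ on the
matched squares and at least $1$ on all other squares.
\end{lemma}

\begin{lemma}\label{cubic}
There is a function $F\cn2^\Omega\to\R$ whose defect on a matched square
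with levels $\lambda$ and $\lambda'$ is $\lambda^2+\lambda'^2$.
\end{lemma}

We grant these lemmas for the moment and set
$$
f(S):=|S\cap P|\,|S\cap Q|-F(S)-Mh(S).
$$
There are finitely many squares, so we can take $M$ large enough that
$Df\le-n^2$ on every square that is not matched.  On a matched square
$$
Df=1-\lambda^2-\lambda'^2 .
$$
This is $1$ if the square is central.  It is at most $0$ otherwise, as
the levels are integers.

Now let $A,B\subseteq\Omega$.  If one of them contains the other, then
$Df(A,B)=0$.  If not, take a grid of $(A,B)$ as in Lemma~\ref{grid}.  If
some square of the grid is not matched, then
$Df(A,B)\le-n^2+n^2/4<0$.

Suppose that all the squares of the grid are matched.  Then every $a_i$
is on the opposite side from every $b_j$, so we may assume that
$A\setminus B\subseteq P$ and $B\setminus A\subseteq Q$.  The type and
level of the move adding $a_i$ to $S_{ij}$ then depend only on $i$, and
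those of the move adding $b_j$ depend only on $j$.  As every $i$ is
matched with every $j$, all the $a_i$ are added by moves of one type
$s$, and all the $b_j$ by moves of type $s^*$.  By~\eqref{tau} the level
of the move adding $a_i$ is
$$
\lambda_s(x(A\cap B))+(i-1)\sigma_s,
$$
which is zero for at most one $i$.  Likewise the move adding $b_j$ has
level zero for at most one $j$.  So the grid contains at most one
central square, and $Df(A,B)\le1$.  Thus $f$ is almost submodular.

If $w$ is a derivation of $\beta$ by central squares, then by
Theorem~\ref{extremal}
$$
E(\beta)\ge\la\beta,f\ra=\sum w(A,B)\,Df(A,B)=\sum w(A,B),
$$
and the opposite inequality holds by the definition of $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{penalty}]
Define an $8\times8$ matrix by
$$
c(s,t)=\begin{cases}0,&t=s^*;\\ 2,&t=s^*+4;\\ 1,&\text{otherwise.}
\end{cases}
$$
In each row and in each column, the entry $0$ and the entry $2$ are in
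positions of the same parity.  Hence
$$
\sum_s(-1)^sc(s,t)=0,\qquad \sum_t(-1)^tc(s,t)=0 .
$$
By the first identity, Lemma~\ref{extend} gives linear forms $\ell_t$
with $\ell_t(m_s)=c(s,t)$.  By the second identity and the formula for
$\ell_t$ in that lemma, $\sum_t(-1)^t\ell_t=0$.  A second use of the
lemma now gives a bilinear form $\Gamma$ on $\R^8\times\R^8$ with
$\Gamma(m_s,m_t)=c(s,t)$.  Let $h_0(S)=\Gamma(x(S),y(S))$.  On a square
formed by a move of type $s$ in $P$ and a move of type $t$ in $Q$, the
defect of $h_0$ is $c(s,t)$.

Next define $u$ on the subsets of $\Z/4$ by $u(\varnothing)=-1$,
$u(T)=0$ if $T$ is regular, and $u(T)=|T|$ for the remaining sets.
These remaining sets are $\{0,2\}$, $\{1,3\}$, and the sets with three
or four points.  Then $u$ is unchanged by the eight moves, and it
increases by at least $1$ under any other addition of a point.  Let
$U_P(S)$ and $U_Q(S)$ be the sums of $u$ over the traces of $S$ on the
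blocks of $P$ and of $Q$, and put
\begin{align*}
h_1(S)&=U_P(S)\,|S\cap Q|+|S\cap P|\,U_Q(S),\\
h_2(S)&=|S\cap P|^2+|S\cap Q|^2 .
\end{align*}
Consider a square with $a\in P$ and $b\in Q$.  The defect of $h_1$ on it
is the increase of $U_P$ on adding $a$ plus the increase of $U_Q$ on
adding $b$.  This is $0$ if both additions are moves, and at least $1$
otherwise.  The defect of $h_2$ is $0$ on such a square, and it is $2$
on any square with $a$ and $b$ on the same side.

Choose $M_1$ so large that $h_0+M_1h_1$ has defect at least $1$ whenever
$a$ and $b$ are on opposite sides and one of the two additions is not a
move.  Then choose $M_2$ so large that $h=h_0+M_1h_1+M_2h_2$ has defect
at least $1$ whenever $a$ and $b$ are on the same side.  On each
remaining square the defect of $h$ is $c(s,t)$, which is $0$ if the
square is matched and at least $1$ if it is not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cubic}]
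Let $\phi(z)=z(z-1)(2z-1)/6$, so that $\phi(z+1)-\phi(z)=z^2$.  Treating
the cases $\sigma_s=1$ and $\sigma_s=-1$ of~\eqref{tau} separately, we
get
\begin{equation}\label{phi}
\sigma_s\bigl(\phi(\tau(x+m_s))-\phi(\tau(x))\bigr)=\lambda_s(x)^2 .
\end{equation}

The vectors $m_0,m_1,m_2,m_3$ are linearly independent.  Complete them
to a basis of $\R^8$ and let $z_0\cd z_7$ be the coordinates in this
basis.  The polynomial $8\phi(\tau(x))$ has degree three, so each of its
monomials omits at least one of the four variables $z_0,z_1,z_2,z_3$.
Grouping the terms by the first omitted variable gives
$$
8\phi(\tau(x))=\sum_{s=0}^7r_s(x),\qquad r_s(x+m_s)=r_s(x),
$$
where $r_s=0$ for $s\ge4$.  Put
$$
k_s(x):=\sigma_s\bigl(\phi(\tau(x))-r_s(x)\bigr).
$$
Then $k_s(x+m_s)-k_s(x)=\lambda_s(x)^2$ by~\eqref{phi}, and
$$
\sum_t(-1)^tk_{t^*}=\sum_s\sigma_sk_s=8\,\phi\circ\tau-\sum_sr_s=0 .
$$

Apply Lemma~\ref{extend} with $W$ the space of polynomials in $x$ and
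$c_t=k_{t^*}$.  We obtain a polynomial $\Phi(x,y)$, linear in $y$, with
$\Phi(x,m_{s^*})=k_s(x)$.  Its mixed difference, taken along $m_s$ in
the first variable and along $m_{s^*}$ in the second, is
$$
k_s(x+m_s)-k_s(x)=\lambda_s(x)^2 .
$$
As $s\mapsto s^*$ is an involution, the function
$$
F(S):=\Phi(x(S),y(S))+\Phi(y(S),x(S))
$$
has defect $\lambda_s(x(S))^2+\lambda_{s^*}(y(S))^2$ on a matched square
whose move in $P$ has type $s$.
\end{proof}

\begin{remark}\label{rigid}
If $\beta$ has one derivation by central squares, then it has
essentially no other kind.  Indeed $\la\beta,h\ra=\la\beta,F\ra=0$.  In
any derivation of $\beta$ the first equation forces the grid of each
pair of positive weight to consist of matched squares, and the second
then forces all these squares to be central.  As we have seen, such a
grid has at most one square.\qed
\end{remark}

\section{Explicit calculation of $E$ on a measure of small norm and the
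order of $\kappa(n)$.}\label{sec:explicit}

In view of Theorems~\ref{best} and~\ref{central} it remains to find a
combination of central squares in which almost all the terms cancel.

\begin{thm}\label{main}
Let $L$ be a positive integer and $n=144L$.  Then there is a derivable
measure $\beta$ on $2^\Omega$ with
$$
E(\beta)=8\qquad\text{and}\qquad\|\beta\|\le\frac{276}{L^2}.
$$
For every $n\ge2$ there is an almost submodular function on the subsets
of an $n$ element set whose distance from each submodular function is at
least $10^{-6}n^2$.  Thus
$$
10^{-6}n^2\le\kappa(n)\le\frac14\left\lfloor\frac{n^2}4\right\rfloor .
$$
\end{thm}

\begin{remark}\label{variants}
Adding a constant and a multiple of $|S|$ to $f$ changes neither its
defects nor its distance from the submodular functions.  So the function
in the theorem can be taken to be increasing and zero on the empty set.
Also, one may weaken~\eqref{approx} by requiring it only when
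$|A\setminus B|=1$ (approximately diminishing returns), or only on
squares.  This can only increase the best constant, and
Proposition~\ref{upper} still applies.  So~\eqref{result} holds for both
of these notions as well.\qed
\end{remark}

\begin{remark}\label{FKG}
With $f$ as in the theorem, let $p$ be the probability measure on
$2^\Omega$ proportional to $e^{-\e f}$.  It satisfies the FKG lattice
condition up to the factor $e^{-\e}$, that is
$$
p(A\cup B)\,p(A\cap B)\ge e^{-\e}p(A)\,p(B).
$$
But if $p'$ is strictly positive and satisfies this condition exactly,
then $|\log(p(S)/p'(S))|\ge10^{-6}\e n^2$ for some $S$.\qed
\end{remark}

\subsection{The measure $\beta$ and the value of $E(\beta)$.}

We use the setting of Section~\ref{sec:blocks} with $N=18L$.  Let
$\Lambda$ be the set of vectors in $\Z^8$ with nonnegative coordinates
that add up to $N$.  For $x\in\Lambda$ let $\mu_x$ be the uniform
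probability measure on the subsets of $P$ with count vector $x$, and let
$\nu_x$ be the corresponding measure on the subsets of $Q$.  Identify
$2^\Omega$ with $2^P\times2^Q$.  A signed measure $\alpha$ on
$\Lambda\times\Lambda$ has the {\bi lift\/}
$$
\widehat\alpha:=\sum_{x,y}\alpha(x,y)\,\mu_x\otimes\nu_y ,
$$
and clearly $\|\widehat\alpha\|\le\|\alpha\|$.

\begin{lemma}\label{lift}
Assume that $x$, $x+m_s$, $y$, and $y+m_t$ are in $\Lambda$.  Then the
lift of $(\delta_{x+m_s}-\delta_x)\otimes(\delta_{y+m_t}-\delta_y)$ is
an average of measures $\partial[S;a,b]$, where $x(S)=x$, $y(S)=y$,
adding $a\in P$ is a move of type $s$, and adding $b\in Q$ is a move of
type $t$.
\end{lemma}

\begin{proof}
Consider the pairs $(S_P,a)$ such that $S_P\subseteq P$ has count vector
$x$ and adding $a$ is a move of type $s$.  There are such pairs, because
$x+m_s$ has no negative coordinate.  Choose one uniformly at random.
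The laws of $S_P$ and $S_P+a$ are invariant under permutations of the
blocks of $P$, and these permutations act transitively on the sets with
a given count vector in $\Lambda$.  So the two laws are $\mu_x$ and
$\mu_{x+m_s}$.  Choose $(S_Q,b)$ independently in the same way, and take
the expectation of
$$
\partial[S_P\cup S_Q;a,b]
=(\delta_{S_P+a}-\delta_{S_P})\otimes(\delta_{S_Q+b}-\delta_{S_Q}).
\qedhere
$$
\end{proof}

Set
$$
v_s:=\sigma_sm_s,\qquad \chi_s:=\sigma_s\sigma_{s^*}.
$$
These are listed in Table~\ref{table}.  They satisfy
\begin{equation}\label{chi}
\tau(v_s)=1,\qquad \chi_{s^*}=\chi_s,\qquad \sum_s\chi_s=0,\qquad
\chi_sv_s=e_{s+1}-e_s .
\end{equation}

Let $Y_0\cd Y_5,Y_0'\cd Y_5'$ be independent and uniform on
$\{0\cd L-1\}$.  Define a random vector $\xi\in\Z^8$ by
\begin{align*}
\xi_j&=1+Y_j+Y_j'&&(j=1,2,3,5),\\
\xi_j&=L+1+Y_j+Y_j'&&(j=0,4),\\
\xi_6&=\xi_0+\xi_4-\xi_2,\\
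\xi_7&=N-2(\xi_0+\xi_4)-\xi_1-\xi_3-\xi_5 .
\end{align*}
The coordinates add up to $N$, and $\tau(\xi)=0$.  They are all
positive, since
$$
\xi_6\ge2(L+1)-(2L-1)=3,\qquad \xi_7\ge18L-4(3L-1)-3(2L-1)=7 .
$$
Therefore $\xi$ and all the $\xi+v_s$ are in $\Lambda$.  Let $\psi$ be
the law of $\xi$ and $\psi_s$ the law of $\xi+v_s$, and put
\begin{equation}\label{alpha}
\alpha:=\sum_{s=0}^7\chi_s\,(\psi_s-\psi)\otimes(\psi_{s^*}-\psi),
\qquad \beta:=\widehat\alpha .
\end{equation}

\begin{prop}\label{value}
The measure $\beta$ is derivable and $E(\beta)=8$.
\end{prop}

\begin{proof}
Let $\xi$ be in the support of $\psi$.  Put $x=\xi$ if $\sigma_s=1$, and
$x=\xi+v_s$ if $\sigma_s=-1$.  In both cases
$\{x,x+m_s\}=\{\xi,\xi+v_s\}$, so that $\lambda_s(x)=0$, and
$$
\sigma_s(\delta_{\xi+v_s}-\delta_\xi)=\delta_{x+m_s}-\delta_x .
$$
Thus $\sigma_s(\psi_s-\psi)$ is an average of measures
$\delta_{x+m_s}-\delta_x$ with $\lambda_s(x)=0$.  The same is true with
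$s^*$ in place of $s$.  As $\chi_s=\sigma_s\sigma_{s^*}$,
Lemma~\ref{lift} shows that each of the eight terms of $\alpha$ lifts to
an average of measures $\partial[S;a,b]$ over central squares.  This is
a derivation of $\beta$ of cost $8$, and Theorem~\ref{central} applies.
\end{proof}

\subsection{Estimation of $\|\beta\|$ and of $\kappa(n)$.}

All the measures $\psi_s$ are carried by the points of $\Lambda$ with
$\tau=1$.  Such a point is determined by its coordinates $x_0\cd x_5$.
So to compute the norm of a linear combination of the $\psi_s$ we may
regard them as measures on $\Z^6$.  For $0\le j\le5$ let $T_j$ be
translation by the $j$th unit vector of $\Z^6$, and let $T_6=T_7=I$ be
the identity.  The vector $v_6=e_6-e_7$ does not affect the first six
coordinates, and therefore
$$
\psi_s=T_iT_j^{-1}\psi_6\qquad\text{if}\quad v_s=e_i-e_j .
$$
Let $d_s$ be the number of the two indices $i,j$ that are at most $5$.
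From Table~\ref{table},
\begin{equation}\label{ds}
\sum_sd_s=12,\qquad \sum_sd_sd_{s^*}=21 .
\end{equation}

\begin{lemma}\label{smooth}
For all $i$ and $j$, equal or not, and all choices of signs,
$$
\|(T_i^{\pm1}-I)\psi_6\|\le\frac2L,\qquad
\|(T_i^{\pm1}-I)(T_j^{\pm1}-I)\psi_6\|\le\frac4{L^2}.
$$
\end{lemma}

\begin{proof}
We may assume $i,j\le5$.  The measure $\psi_6$ is a translate of the
convolution of twelve uniform probability measures on segments of $L$
points, two in each coordinate direction.  Applying $T_i^{\pm1}-I$ to a
factor in direction $i$ gives a measure of norm $2/L$.  For the second
estimate apply the two operators to two different factors.
\end{proof}

\begin{lemma}\label{second}
We have $\|\psi_s-\psi_6\|\le2d_s/L$ for each $s$, and the measure
$R:=\sum_s\chi_s(\psi_s-\psi_6)$ satisfies $\|R\|\le48/L^2$.
\end{lemma}

\begin{proof}
Let $v_s=e_i-e_j$.  The first estimate follows from
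Lemma~\ref{smooth} and the identity
$T_iT_j^{-1}-I=T_j^{-1}(T_i-I)+(T_j^{-1}-I)$.  For the second write
$$
T_iT_j^{-1}-I=(T_i-T_j)+(T_j^{-1}-I)\bigl((T_i-I)-(T_j-I)\bigr).
$$
By~\eqref{chi} we have $\chi_s(T_i-T_j)=T_{s+1}-T_s$, with indices
modulo $8$.  So the first terms on the right cancel when multiplied by
$\chi_s$ and summed over $s$.  The remaining term is a signed sum of at
most $d_s$ nonzero second differences.  Lemma~\ref{smooth}
and~\eqref{ds} give $\|R\|\le12\cdot4/L^2$.
\end{proof}

We return to measures on $\Lambda$.  Let $\theta=\psi_6-\psi$, so that
$\|\theta\|\le2$, and substitute $\psi_s-\psi=(\psi_s-\psi_6)+\theta$
in~\eqref{alpha}.  By~\eqref{chi} the coefficient of
$\theta\otimes\theta$ is $\sum_s\chi_s=0$, and
$\sum_s\chi_s(\psi_{s^*}-\psi_6)=R$.  Hence
$$
\alpha=\sum_s\chi_s\,(\psi_s-\psi_6)\otimes(\psi_{s^*}-\psi_6)
+R\otimes\theta+\theta\otimes R .
$$
Lemma~\ref{second} and~\eqref{ds} now give
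$$
\|\beta\|\le\|\alpha\|\le\frac4{L^2}\sum_sd_sd_{s^*}+4\|R\|
\le\frac{84+192}{L^2}=\frac{276}{L^2}.
$$
Together with Proposition~\ref{value} this is the first assertion of
Theorem~\ref{main}, and by Theorem~\ref{best} it implies
$$
\kappa(144L)\ge\frac{8L^2}{276}=\frac{2L^2}{69}.
$$

If $n\ge5\cdot10^4$, then $L=\lfloor n/144\rfloor\ge n/145$, and by
Proposition~\ref{monotone}
$$
\kappa(n)\ge\frac{2n^2}{69\cdot145^2}>10^{-6}n^2 .
$$
If $2\le n<5\cdot10^4$, then Proposition~\ref{linear} gives
$\kappa(n)\ge n/12>10^{-6}n^2$.  In both cases the inequality is strict,
so some almost submodular function is at distance at least $10^{-6}n^2$
from all the submodular functions.  The upper bound is
Proposition~\ref{upper}, and Theorem~\ref{main} is proved.

\begin{thebibliography}{9}

\bibitem{BK}
U.~Bhaskar and G.~Kumar, \emph{Partial function extension with
applications to learning and property testing}, arXiv:1812.05821.

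\bibitem{CDK}
F.~Chierichetti, A.~Dasgupta, and R.~Kumar, \emph{On additive
approximate submodularity}, Theoret. Comput. Sci. \textbf{922} (2022),
346--360.

\bibitem{DHR1}
S.~J. Dilworth, R.~Howard, and J.~W. Roberts, \emph{Extremal
approximately convex functions and the best constants in a theorem of
Hyers and Ulam}, Adv. Math. \textbf{172} (2002), 1--14.

\bibitem{DHR2}
S.~J. Dilworth, R.~Howard, and J.~W. Roberts, \emph{A general theory of
almost convex functions}, Trans. Amer. Math. Soc. \textbf{358} (2006),
3413--3445.

\bibitem{FFT}
U.~Feige, M.~Feldman, and I.~Talgam-Cohen, \emph{Approximate modularity
revisited}, SIAM J. Comput. \textbf{49} (2020), 67--97.

\bibitem{HU}
D.~H. Hyers and S.~M. Ulam, \emph{Approximately convex functions}, Proc.
Amer. Math. Soc. \textbf{3} (1952), 821--828.

\bibitem{KR}
N.~J. Kalton and J.~W. Roberts, \emph{Uniformly exhaustive submeasures
and nearly additive set functions}, Trans. Amer. Math. Soc. \textbf{278}
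(1983), 803--816.

\bibitem{SV}
C.~Seshadhri and J.~Vondr\'ak, \emph{Is submodularity testable?},
Algorithmica \textbf{69} (2014), 1--25.

\end{thebibliography}

\end{document}
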